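\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{a4wide}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\eps}{\varepsilon}
\newcommand{\R}{\mathbb R}
\newcommand{\ga}{\gamma}
\newcommand{\ip}[2]{\langle #1,#2\rangle}

\begin{document}

\title{A quadratic estimate for non local branching\\ Brownian motions with selection}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\parindent 0pt
\parskip 4pt

\begin{abstract}
We consider $N$ Brownian particles on the line which give birth at randomly displaced positions, the leftmost particle being removed at every birth. De Masi, Ferrari, Presutti and Soprano-Loto proved that the empirical measure converges to a continuous density, with a polynomial rate in the uniform distance between distribution functions. We give a short proof of their theorem. In the $L^2$ distance between distribution functions the selection term has a favorable sign, so that It\^o's formula and Gronwall's lemma yield both the existence of the limit and the rate. No barriers or couplings are needed. The same estimate identifies the limit with the solution of the associated free boundary problem.
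\end{abstract}

\paragraph{Keywords} Branching and selection. Hydrodynamic limit. Obstacle problem. Monotonicity method.

\section{Introduction}

Particle systems with branching and selection originate in the work of Brunet and Derrida \cite{BD97} on fronts in finite populations. A position on the line represents the fitness of an individual, and every birth is paid for by the death of the least fit one. Durrett and Remenik \cite{DR11} found the continuum limit for motionless particles whose children are born away from the parent. De Masi, Ferrari, Presutti and Soprano-Loto treated Brownian particles, first with children born at the position of the parent \cite{DFPS1} and then with displaced children \cite{DFPS2}. This note concerns the last model.

If $p$ is the law of the displacement, the density is expected to solve
\begin{equation}\label{fbp}
\begin{gathered}
\partial_t\rho(r,t)=\frac12\,\partial_r^2\rho(r,t)+\int p(dz)\,\rho(r-z,t),\qquad r>\ga_t,\\
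\rho(r,t)=0\ \text{ for } r\le\ga_t,\qquad \int\rho(r,t)\,dr=1,\qquad \rho(\cdot,0)=\rho_0,
\end{gathered}
\end{equation}
where the edge $\ga_t$ is one of the unknowns. Lee \cite{Lee} constructed classical solutions for short times. The main theorem of \cite{DFPS2} holds for all times: the empirical measure approaches a continuous density, with explicit error bounds. Its proof has three layers. The limit is constructed between two families of deterministic barriers, the particles are coupled to two stochastic barriers, and a coarse grained law of large numbers compares the two kinds of barriers.

Other arguments have since been found for related models with local branching. Berestycki, Brunet, Nolen and Penington \cite{BBNP} apply the barriers directly to distribution functions. B\'erard and Fr\'enais \cite{BF} start from a boundary which solves an inverse first passage problem, and couple the particles to branching processes killed at that boundary; in their setting they obtain sharper bounds than those below. Atar \cite{Atar} uses compactness and a weak formulation without a free boundary. This gives no rate, and uniqueness again rests on barriers. Compactness and uniqueness are also used in \cite{AMW,AMS} for a different selection rule.

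Our proof rests on one observation. Call $F(r)$ the fraction of particles in $[r,\infty)$. A birth in $[r,\infty)$ increases $F(r)$ unless $F(r)=1$, and this exception is the only effect of selection. When two such functions are compared, selection can therefore act at $r$ only on the larger one, and it can only reduce their $L^2$ distance. We apply this to two independent systems of different sizes. The limit then comes from the particle systems themselves, and the position of the edge never has to be controlled.

The ingredients are not new. The equation for the integrated density is the obstacle problem studied, for local branching, in \cite{BBP,BBNP}, and our weak solutions are close to those of \cite{Atar}. The $L^2$ norm of distribution functions is the $H^{-1}$ norm of densities, whose use for nonlinear diffusions goes back to Br\'ezis \cite{Bre}. Estimates in this norm are a known route to hydrodynamic limits \cite{CY,FS} and to mean field limits \cite{Ser}. Balancing a smoothing scale against an approximation error is familiar from Kuznetsov \cite{Kuz}. What we add is that these tools apply directly to the removal of the leftmost particle; we are not aware of an earlier proof of this kind.

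Section \ref{s:model} fixes the notation. The theorems are in Section \ref{s:main}, which ends with a plan of the proofs.

\section{The model}\label{s:model}

{\it The process $\underline x(t)$}.

At time $0$ the positions $x_1,\dots,x_N$ are independent with density $\rho_0$. The particles perform independent Brownian motions, and each of them gives birth at rate $1$. A parent at $x$ places its child at $x+Z$, where $Z$ is a fresh random variable with law $p$. The leftmost of the $N+1$ particles is then removed. We write $P^{(N)}$ for the law of the process and $\mu^N_t=N^{-1}\sum_i\delta_{x_i(t)}$ for its empirical measure.

{\it Assumptions on $\rho_0$ and $p$}.

The density $\rho_0$ is bounded and continuous, and both $\rho_0$ and $p$ have a finite first moment. This covers \cite{DFPS2}, where both are smooth densities with compact support, as well as local branching, $p=\delta_0$. The letter $c$ denotes constants which depend only on $\rho_0$ and $p$ and may change from line to line.

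{\it Tails and the mass transport distance}.

The \emph{tail} of a probability measure $\mu$ on $\R$ is the function $r\mapsto\mu([r,\infty))$. We call $F^N_t$ the tail of $\mu^N_t$ and $U_0$ the tail of $\rho_0(r)dr$. As in \cite{DFPS2},
\[
|\mu-\nu|_{\rm mt}:=\sup_{r\in\R}\big|\mu([r,\infty))-\nu([r,\infty))\big|.
\]

{\it Operators}.

We write $\ip fg=\int fg\,dr$, $\|\cdot\|_q$ for the norm of $L^q(\R)$, and a prime for the derivative in $r$. The Gaussian density of variance $t$ and the convolution with it are both denoted by $G_t$. Finally
\[
Qf(r):=\int p(dz)\,f(r-z).
\]
The operator $Q$ preserves order, commutes with $G_t$ and is a contraction in $L^2$.

\section{Main results}\label{s:main}

Given $T>0$, $\eps>0$, $n\in\mathbb N$ and a time dependent probability density $u$, set $t_j=j2^{-n}T$ and
\[
\mathcal X_{T,\eps,n}(u):=\bigcap_{j=0}^{2^n}\Big\{\big|\mu^N_{t_j}-u(r,t_j)dr\big|_{\rm mt}<\eps\Big\}.
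\]

\begin{theorem}\label{t:main}
There is a continuous function $u$ on $\R\times[0,\infty)$, with $u(\cdot,t)$ a probability density for each $t$ and $u(\cdot,0)=\rho_0$, such that for all $N\ge1$ and $t\ge0$
\begin{equation}\label{third}
E\Big[\big|\mu^N_t-u(r,t)dr\big|_{\rm mt}^3\Big]\le c\,e^{3t}N^{-1/2}.
\end{equation}
Moreover, with $\alpha=1/8$,
\begin{equation}\label{grid}
P^{(N)}\big[\mathcal X_{T,\eps,n}(u)\big]\ge1-c\,2^nN^{-\alpha}
\end{equation}
whenever $\eps\ge e^TN^{-\alpha}$. In particular \eqref{grid} holds whenever
\begin{equation}\label{cond}
\eps\ge c\Big(\frac{e^T}{\sqrt T}\,2^{3n/2}N^{-\alpha}+e^{2T}\frac{T^{N^{1/24}}}{N^{1/24}!}+2^{-n}T\Big).
\end{equation}
\end{theorem}

The bound \eqref{grid} under condition \eqref{cond}, for some $\alpha>0$, is the main theorem of \cite{DFPS2} (Theorem 3.1 of the arXiv version). We do not claim that our exponents are optimal.

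We next describe $u$, using two notions of solution.

{\it Weak solutions}.

A function $h$ is an \emph{admissible source} for the tail $F$ if, almost everywhere,
\begin{equation}\label{adm}
0\le h\le QF,\qquad h=QF\ \text{ on }\{F<1\}.
\end{equation}
A \emph{weak solution} on $[0,T]$ is a measurable family of tails $V_t$ for which there is a measurable $k$, with $k_s$ admissible for $V_s$ at almost every $s$, such that
\begin{equation}\label{weak}
\ip{V_t}\varphi=\ip{U_0}\varphi+\int_0^t\Big(\tfrac12\ip{V_s}{\varphi''}+\ip{k_s}\varphi\Big)ds,
\qquad t\le T,\ \ \varphi\in C_c^\infty(\R).
\end{equation}

{\it Classical solutions}.

A \emph{classical solution} on $[0,T]$ consists of a $C^1$ curve $\ga$ and a continuous $\rho\ge0$ on $\R\times[0,T]$ which is $C^{2,1}$ in $\Omega:=\{(r,t):r>\ga_t,\ 0<t<T\}$ and satisfies \eqref{fbp}.

\begin{theorem}\label{t:fbp}
For every $T$, the tail $U_t(r)=\int_r^\infty u(y,t)dy$ is the unique weak solution on $[0,T]$. If $(\ga,\rho)$ is a classical solution on $[0,T]$, then $\rho=u$ on $\R\times[0,T]$.
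\end{theorem}

The second assertion is Theorem 3.2 of \cite{DFPS2}. Both theorems follow from a single estimate.

\begin{theorem}\label{t:quad}
Let $V_t$, $t\le T$, be either a weak solution or the empirical tail of an independent system of $N'\ge N$ particles. Then, with $c$ independent of $T$, $N$ and $N'$,
\begin{equation}\label{quad}
E\|F^N_t-V_t\|_2^2\le c\,e^{2t}N^{-1/2},\qquad t\le T.
\end{equation}
\end{theorem}

{\bf Outline of the paper.}
Section \ref{s:det} collects elementary facts about \eqref{weak}. In Section \ref{s:sto} we show that $F^N$ is a weak solution up to a martingale. Section \ref{s:proof} derives Theorems \ref{t:main} and \ref{t:fbp} from Theorem \ref{t:quad}, which is proved in Section \ref{s:quad}. Subsection \ref{ss:class} is needed only for Theorem \ref{t:fbp}. None of the papers cited above is used in the proofs.

\section{Deterministic evolutions}\label{s:det}

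\subsection{The heat equation with a bounded source}

For a measurable $k:\R\times[0,T]\to[0,1]$ define
\[
\mathcal G[k]_t:=G_tU_0+\int_0^tG_{t-s}k_s\,ds.
\]

\begin{lemma}\label{l:heat}
The derivative $\mathcal G[k]_t'(r)$ exists and is continuous in $(r,t)$. It equals $-\rho_0$ at $t=0$, and its modulus is at most $K_t:=\|\rho_0\|_\infty+2\sqrt t$. The pair $(\mathcal G[k],k)$ satisfies \eqref{weak}. If $(V,k)$ satisfies \eqref{weak} and each $V_t$ is nonincreasing with values in $[0,1]$, then $V=\mathcal G[k]$ everywhere.
\end{lemma}

{\bf Proof.}
Since $\|G_s'\|_1=\sqrt{2/(\pi s)}$ is integrable at $s=0$, we may differentiate under the integral:
\[
\mathcal G[k]_t'=-G_t\rho_0+\int_0^tG'_{t-s}*k_s\,ds.
\]
This gives the bound $K_t$. The first term is continuous because $\rho_0$ is bounded and continuous. The second is the space-time convolution of a bounded function with the kernel $G'_s(r)\mathbf 1_{0<s<T}\in L^1(\R^2)$, so it is continuous too.

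Equation \eqref{weak} for $\mathcal G[k]$ follows from $\partial_tG_t\varphi=\frac12G_t\varphi''$. Consequently, for every test function $\varphi$, the convolution $\varphi*(V_t-\mathcal G[k]_t)$ is a bounded classical solution of the heat equation with zero initial datum, and so it vanishes. Thus $V_t=\mathcal G[k]_t$ almost everywhere. Equality holds everywhere because one side is monotone and the other is continuous. \qed

\subsection{A priori bounds}

Let $\chi:=\mathbf 1_{(-\infty,0]}$.

\begin{lemma}\label{l:moment}
If $V=\mathcal G[k]$ takes values in $[0,1]$ and $0\le k\le QV$, then
\[
\|V_t-\chi\|_1+\int_0^t\|k_s\|_1\,ds\le c\,(1+t)e^t.
\]
\end{lemma}

{\bf Proof.}
Iterate the inequality $V_t\le G_tU_0+\int_0^tG_{t-s}QV_s\,ds$. The remainder after $m$ steps is at most $t^m/m!$, hence
\[
G_tU_0\le V_t\le\sum_{j\ge0}\frac{t^j}{j!}\,Q^jG_tU_0 .
\]
Here $Q^jG_tU_0$ is the tail of $Y_j=X+B_t+Z_1+\dots+Z_j$, a sum of independent variables with laws $\rho_0,G_t,p,\dots,p$. Using the upper bound for $r>0$ and the lower bound for $r\le0$ we get
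\[
\|V_t-\chi\|_1\le\sum_{j\ge0}\frac{t^j}{j!}\,E|Y_j|\le e^t\big(E|X|+\sqrt t+t\,E|Z_1|\big).
\]
Finally $\int_0^t\|k_s\|_1ds=\|V_t-G_tU_0\|_1\le\|V_t-\chi\|_1+E|Y_0|$. \qed

\subsection{Classical solutions}\label{ss:class}

\begin{lemma}\label{l:class}
The tail $V_t(r)=\int_r^\infty\rho(y,t)dy$ of a classical solution is a weak solution, with source $k=\mathbf 1_\Omega\,QV$.
\end{lemma}

{\bf Proof.}
The source is admissible because $V_t(r)<1$ implies $r>\ga_t$. Also $1-V_t(r)=\int_{\ga_t}^r\rho(y,t)dy$. So $V$ is continuous, and $1-V_t(r)=o(r-\ga_t)$ as $r\downarrow\ga_t$, uniformly in $t$.

By \eqref{fbp}, the distribution $\partial_tV-\frac12V''-QV$ has zero $r$-derivative in $\Omega$. Its value on a test function supported in $\Omega$ is therefore unchanged when that function is translated to the right. This value tends to $0$ as the translation goes to $+\infty$, since $V$ and $QV$ tend to $0$ boundedly. Hence
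\begin{equation}\label{dist}
\iint(1-V)\big(\partial_t\psi+\tfrac12\psi''\big)\,dr\,dt=\iint k\,\psi\,dr\,dt
\end{equation}
for $\psi\in C_c^\infty(\Omega)$ and, by approximation, for $\psi\in C_c^{2,1}(\Omega)$.

Now take any $\psi\in C_c^\infty(\R\times(0,T))$. Apply \eqref{dist} to $\psi(r,t)\,\zeta((r-\ga_t)/\delta)$, where $\zeta$ is smooth, $\zeta=0$ on $(-\infty,1]$ and $\zeta=1$ on $[2,\infty)$. The derivatives of the cutoff are $O(\delta^{-2})$ and are supported in a strip of area $O(\delta)$ where $1-V=o(\delta)$. Their contribution vanishes as $\delta\to0$, so \eqref{dist} holds for $\psi$. Since $V$ is continuous and $V_0=U_0$, this is \eqref{weak}. \qed

\section{The stochastic evolution of the tails}\label{s:sto}

Set $h^N_t:=\mathbf 1_{\{F^N_t<1\}}\,QF^N_t$, which is an admissible source for $F^N_t$.

\begin{lemma}\label{l:mart}
For $\varphi\in C_c^\infty(\R)$,
\begin{equation}\label{sde}
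\ip{F^N_t}\varphi=\ip{F^N_0}\varphi+\int_0^t\Big(\tfrac12\ip{F^N_s}{\varphi''}+\ip{h^N_s}\varphi\Big)ds+M^N_t(\varphi),
\end{equation}
where $M^N(\varphi)$ is a square integrable martingale starting from $0$. If $\varphi$ is a probability density, then
\begin{equation}\label{var}
E\big[M^N_t(\varphi)^2\big]\le\frac1N\,E\int_0^t\Big(\int\varphi^2\,d\mu^N_s+\ip{h^N_s}\varphi\Big)ds.
\end{equation}
\end{lemma}

{\bf Proof.}
We have $\ip{F^N}\varphi=N^{-1}\sum_i\Phi(x_i)$ with $\Phi(x)=\int_{-\infty}^x\varphi$. By It\^o's formula the Brownian motions produce the drift $(2N)^{-1}\sum_i\varphi'(x_i)=\frac12\ip{F^N}{\varphi''}$, and quadratic variation at rate $N^{-2}\sum_i\varphi(x_i)^2$.

Births occur at total rate $N$. Call $\ell$ the leftmost position before a birth and $Y$ the position of the child. The birth and the removal together change $F^N(r)$ by $N^{-1}\mathbf 1_{\ell<r\le Y}$. Given the configuration, $Y\ge r$ has probability $QF^N(r)$, while $\ell<r$ is equivalent to $F^N(r)<1$. Therefore $\ip{F^N}\varphi$ jumps by $\xi/N$, where
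\[
\xi=\int\mathbf 1_{\ell<r\le Y}\,\varphi(r)\,dr\qquad\text{has conditional mean }\ip{h^N}\varphi .
\]
This proves \eqref{sde}. If $\varphi$ is a probability density then $0\le\xi\le1$, so $\xi^2\le\xi$. The jumps thus contribute to the predictable quadratic variation at rate at most $N^{-1}\ip{h^N}\varphi$, and \eqref{var} follows. \qed

Taking expectations in \eqref{sde} shows that $(EF^N,Eh^N)$ satisfies \eqref{weak}. Moreover $0\le Eh^N\le Q\,EF^N$, and $F^N_t-\chi$ has a fixed sign on each half line. Lemmas \ref{l:heat} and \ref{l:moment} then give
\begin{equation}\label{mean}
EF^N_t=\mathcal G[Eh^N]_t,\qquad E\|F^N_t-\chi\|_1+\int_0^tE\|h^N_s\|_1\,ds\le c\,(1+t)e^t .
\end{equation}

\section{Proof of Theorems \ref{t:main} and \ref{t:fbp}}\label{s:proof}

In this section we assume Theorem \ref{t:quad}.

{\bf Proof of Theorem \ref{t:main}.}

{\it The limit density}.
The functions $Eh^N$ take values in $[0,1]$. Along a subsequence $N_i$ they converge weak-$*$ in $L^\infty(\R\times\R_+)$ to a function $h$ with values in $[0,1]$. Define
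\[
U_t:=\mathcal G[h]_t,\qquad u(\cdot,t):=-U_t'.
\]
By Lemma \ref{l:heat}, $u$ is continuous, $u(\cdot,0)=\rho_0$ and $|u(\cdot,t)|\le K_t$. The heat kernel is integrable on $\R\times(0,t)$, so \eqref{mean} gives $EF^{N_i}_t(r)\to U_t(r)$ for all $r$ and $t$. In particular $u\ge0$.

Let $\tilde F^{N_i}$ be a copy of $F^{N_i}$ independent of $F^N$. By Fatou's lemma, Jensen's inequality and \eqref{quad},
\begin{equation}\label{L2}
\begin{split}
E\|F^N_t-U_t\|_2^2&\le\liminf_{i\to\infty}E\|F^N_t-E\tilde F^{N_i}_t\|_2^2\\
&\le\liminf_{i\to\infty}E\|F^N_t-\tilde F^{N_i}_t\|_2^2\le c\,e^{2t}N^{-1/2}.
\end{split}
\end{equation}
As this is finite, $U_t(-\infty)=1$ and $U_t(+\infty)=0$. Hence $u(\cdot,t)$ is a probability density with tail $U_t$.

{\it The mass transport distance}.
Suppose that $F^N_t(r)-U_t(r)=d>0$ at some $r$. Since $F^N_t$ is nonincreasing and $U_t$ is $K_t$-Lipschitz, the difference at $r-y$ is at least $d-K_ty$ for all $y\ge0$. Squaring and integrating over $0\le y\le d/K_t$ gives $\|F^N_t-U_t\|_2^2\ge d^3/(3K_t)$. A negative difference is treated in the same way, moving to the right. Thus
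\[
\big|\mu^N_t-u(r,t)dr\big|_{\rm mt}^3\le3K_t\,\|F^N_t-U_t\|_2^2 ,
\]
and \eqref{third} follows from \eqref{L2} because $K_t\le ce^t$.

{\it The time grid}.
If $\eps\ge e^TN^{-1/8}$, Markov's inequality and \eqref{third} bound the probability of the complement of $\mathcal X_{T,\eps,n}(u)$ by
\[
(2^n+1)\,c\,e^{3T}N^{-1/2}\eps^{-3}\le2c\,2^nN^{-1/8},
\]
which is \eqref{grid}. Now assume \eqref{cond}, with $c\ge1$. If $\eps>1$ the event $\mathcal X_{T,\eps,n}(u)$ is certain. If $\eps\le1$ the last term in \eqref{cond} gives $T\le2^n$. Then $2^{3n/2}/\sqrt T\ge1$, and the first term gives $\eps\ge e^TN^{-1/8}$. \qed

{\bf Proof of Theorem \ref{t:fbp}.}
The pair $(U,h)$ satisfies \eqref{weak} by Lemma \ref{l:heat}. To see that $h$ is admissible, note that
\[
0\le Q\,EF^N_t(r)-Eh^N_t(r)\le P^{(N)}\big[F^N_t(r)=1\big].
\]
Along $N_i$ the middle term converges weak-$*$ to $QU-h$. By \eqref{third} the right side tends to $0$ wherever $U_t(r)<1$. This gives \eqref{adm}, so $U$ is a weak solution.

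If $V$ is any weak solution, \eqref{quad} and \eqref{L2} show that $F^N_t$ converges in mean square to both $V_t$ and $U_t$. Hence $V=U$. The assertion on classical solutions now follows from Lemma \ref{l:class}. \qed

\section{The quadratic estimate}\label{s:quad}

It remains to prove Theorem \ref{t:quad}. The selection rule enters through the following lemma.

\begin{lemma}\label{l:mono}
Let $h$ and $k$ be admissible sources for tails $F$ and $V$ with $F-V\in L^1$. Then
\[
\ip{F-V}{h-k}\le\|F-V\|_2^2 .
\]
\end{lemma}

{\bf Proof.}
Where $F>V$ we have $V<1$, so $k=QV$ and $h-k\le Q(F-V)$. By symmetry, $h-k\ge Q(F-V)$ where $F<V$. Thus $(F-V)(h-k)\le(F-V)\,Q(F-V)$ almost everywhere, and $Q$ is a contraction in $L^2$. \qed

{\bf Proof of Theorem \ref{t:quad}.}
Call $k$ the source of $V$ and $\tilde M$ its martingale, with $\tilde M=0$ when $V$ is a weak solution. Put
\[
\Delta_t:=F^N_t-V_t,\qquad g_t:=h^N_t-k_t,\qquad w(t):=E\|\Delta_t\|_2^2 .
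\]
We have $|\Delta|\le1$ and $|g|\le1$. By \eqref{mean} and Lemmas \ref{l:heat} and \ref{l:moment}, $E\|\Delta_t\|_1$ is bounded on $[0,T]$, and hence so is $w$.

{\it Smoothing}.
Fix a smooth even probability density $\theta$ supported in $[-1,1]$. For $\eta>0$ let $J$ be the convolution with $\theta_\eta=\eta^{-1}\theta(\cdot/\eta)$, and set $D_t:=J\Delta_t$. Every tail $F$ satisfies $\|F(\cdot-z)-F\|_1=|z|$, and the kernel of $J^2$ is a probability density supported in $[-2\eta,2\eta]$. Therefore $\|J^2\Delta_t-\Delta_t\|_1\le4\eta$. Since $J$ is symmetric, this and Lemma \ref{l:mono} give
\begin{align}
\|D_t\|_2^2&=\ip{J^2\Delta_t}{\Delta_t}\ge\|\Delta_t\|_2^2-4\eta,\label{sm1}\\
\ip{D_t}{Jg_t}&=\ip{J^2\Delta_t}{g_t}\le\|\Delta_t\|_2^2+4\eta,\label{sm2}
\end{align}
the second for almost every $t$.

{\it It\^o's formula}.
Fix $r$ and use the test function $\varphi_r=\theta_\eta(r-\cdot)$ in the equations for $F^N$ and $V$:
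\[
D_t(r)=D_0(r)+\int_0^t\Big(\tfrac12D_s''(r)+Jg_s(r)\Big)ds+M^N_t(\varphi_r)-\tilde M_t(\varphi_r).
\]
This is a bounded real semimartingale with bounded drift, and the two martingales are independent. Apply It\^o's formula to $D_t(r)^2$, take expectations and integrate in $r$. Fubini's theorem applies because the drift is uniformly bounded and $E\|D_s\|_1\le E\|\Delta_s\|_1$. We obtain
\begin{equation}\label{ito}
E\|D_t\|_2^2=E\|D_0\|_2^2+E\int_0^t\Big(\ip{D_s}{D_s''}+2\ip{D_s}{Jg_s}\Big)ds+R_t,
\end{equation}
where $R_t:=\int\big(E[M^N_t(\varphi_r)^2]+E[\tilde M_t(\varphi_r)^2]\big)dr$.

{\it Bounds on the three terms}.
The initial positions are independent, so
\[
E\|D_0\|_2^2\le E\|\Delta_0\|_2^2\le\frac2N\int U_0(1-U_0)\,dr\le\frac cN .
\]
In the time integral, $\ip{D_s}{D_s''}=-\|D_s'\|_2^2\le0$, and the other part is bounded by \eqref{sm2}. For the last term, note that $\int\varphi_r(x)^2dr=\|\theta\|_2^2/\eta$ and $\int\varphi_r(x)\,dr=1$ for every $x$. Then \eqref{var}, \eqref{mean} and $N'\ge N$ give
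\[
R_t\le\frac cN\Big(\frac t\eta+(1+t)e^t\Big).
\]

{\it Conclusion}.
Insert these bounds and \eqref{sm1} in \eqref{ito}:
\[
w(t)\le4\eta+8\eta t+\frac cN\Big(\frac t\eta+(1+t)e^t\Big)+2\int_0^tw(s)\,ds .
\]
With $\eta=N^{-1/2}$ this becomes $w(t)\le cN^{-1/2}(1+t)e^t+2\int_0^tw(s)ds$. By Gronwall's lemma,
\[
w(t)\le cN^{-1/2}\Big((1+t)e^t+2e^{2t}\int_0^\infty(1+s)e^{-s}ds\Big)\le5c\,e^{2t}N^{-1/2},
\]
which is \eqref{quad}. \qed

\end{document}
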